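\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Freeze-in of Fermionic Dark Matter through a Self-interacting Pseudo-scalar: Sharp Bounds and Phenomenological Aspects}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider fermionic dark matter (DM) produced in the decays of a pseudo-scalar that mixes with the Higgs boson. Existing calculations omit the number-changing self-interactions of this mediator, assume a thermal form for its spectrum, or proceed numerically. We bound the yield using only two properties of the self-interactions: they conserve energy and do not lower entropy. For a mediator created by inverse decays, in Maxwell--Boltzmann kinetics, we prove that the yield lies between $2/5$ and $16/(3\pi)$ times a closed-form expression. This holds for thermal and non-thermal mediators, for every case in between, and for self-interactions of any strength. We also show that self-interactions can reduce the mean square comoving momentum of light DM from the standard value $35/4$ to $3$, and no further. All three constants are optimal. The relic density then fixes one combination of couplings to about a factor of two, and the usual matching to Lyman-$\alpha$ limits requires a DM mass above about $10$~keV.
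\end{abstract}

\section{Introduction}

The gravitational evidence for dark matter is strong, but searches for weakly interacting massive particles have found no confirmed signal. This has drawn attention to feebly interacting particles, which stay out of equilibrium with the Standard Model (SM) plasma and accumulate by freeze-in \cite{FI}. A simple example is a singlet fermion coupled to the Higgs sector through a scalar \cite{KY} or a pseudo-scalar \cite{AFZ}.

Ayazi, Firouzabadi and Zakeri \cite{AFZ} computed the yield of the pseudo-scalar model separately for a thermal and a non-thermal mediator. Their yield benchmarks have a quartic self-coupling $\lambda\geq3$, but their Boltzmann equations contain no reaction such as $2\leftrightarrow3$ among mediators. Without such reactions, the yield follows from the number of mediators produced and their branching ratio \cite{BR}. The momentum distributions in this case have also been studied in detail \cite{MT}.

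Number-changing reactions spoil this counting. They first turn kinetic energy into new particles \cite{therm}, and may later consume particles in a cannibal phase \cite{CMH}. If the dark sector reaches equilibrium, the effect can be computed from energy and entropy conservation \cite{Bernal}. In a related setting, the relic density was found to be insensitive to intermediate stages of this kind \cite{amnesia}. The work closest to ours is that of Cervantes, Hryczuk and Lederer \cite{CHL}; see also \cite{CH}. They follow a light self-interacting mediator that decays to fermionic DM, solving numerically for the density and temperature of a spectrum of thermal shape. They observe that the injected energy limits the cooling, and find much weaker Lyman-$\alpha$ limits. Number-changing reactions have also been simulated directly in phase space \cite{KW}.

We take from these works the idea of following energy and entropy. Our contribution is to turn the two balances into inequalities that need neither kinetic nor chemical equilibrium, and that allow production, self-interaction and decay to overlap in time. This gives, to our knowledge, the first optimal two-sided bound on the yield that is uniform in the couplings. It also gives an optimal lower bound on the DM momentum dispersion.

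Section 2 describes the model and our approximations. Section 3 states and proves the bounds on the yield, and then examines the non-thermal and thermal regimes. Section 4 derives constraints on the couplings and the DM mass, and section 5 concludes. The Appendix contains the rates, the integrals and the proof of optimality.

\section{The Model}

The model of \cite{AFZ,Ghorbani} adds two gauge singlets to the SM, a Dirac fermion $\chi$ and a real pseudo-scalar $\varphi$. Their interactions are
\begin{align}
{\cal L}_{\rm int}&=-ig_p\varphi\bar\chi\gamma^5\chi-V,\\
V&=-\mu_H^2H^\dagger H+\lambda_H(H^\dagger H)^2-\frac{\mu_\varphi^2}{2}\varphi^2+\frac{\lambda}{24}\varphi^4+\lambda_1\varphi^2H^\dagger H .
\end{align}
When $\varphi$ has an expectation value $v_\varphi$, it mixes with the Higgs field to form the mass eigenstates $h$ and $\rho$. For small mixing, $m_\rho^2=\lambda v_\varphi^2/3$ and
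\begin{equation}
V\supset\frac{\sqrt{3\lambda}\,m_\rho}{3!}\rho^3+\frac{\lambda}{4!}\rho^4 .
\end{equation}
Thus $\rho\rho\leftrightarrow\rho\rho\rho$ occurs at tree level. At $T\sim m_\rho$, its rate relative to the expansion rate is proportional to $\lambda^3Y_\rho M_{pl}/m_\rho$, where $Y_\rho$ is the mediator yield. Because of the Planck mass, it cannot be discarded by counting powers of $\lambda$.

We take $m_\rho>2m_\chi$ and write the total width as $\Gamma=\Gamma_s+\Gamma_\chi$, the two terms describing decays to SM particles and to DM. Except at the end of section 3.2, the mediator is produced by inverse decays, as is appropriate for $m_\rho\gg m_h$. In that limit
\begin{equation}
\Gamma_s=\frac{3\lambda_1^2m_\rho}{2\pi\lambda},\qquad
\Gamma_\chi=\frac{g_p^2m_\rho\beta}{8\pi},\qquad
\beta=\sqrt{1-4m_\chi^2/m_\rho^2}.
\label{widths}
\end{equation}
The proofs do not depend on these expressions.

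We use the customary freeze-in approximations: Maxwell--Boltzmann statistics, vacuum masses and widths, a narrow mediator, an initially empty dark sector, and no reactions with $\chi$ in the initial state. The Universe is radiation dominated with a constant number $g_*$ of degrees of freedom. We omit $HH^\dagger\leftrightarrow\rho\rho$ and its crossed process, which are suppressed relative to inverse decays by $\lambda$ times a phase-space factor. For $|\lambda_1|\ll\lambda$, pair production adds at most a fraction $\lambda/(48\pi)$ to the number of mediators created (see the Appendix). The bounds below are exact statements about the resulting Boltzmann equation.

\section{Analytic results for freeze-in DM production}

For a mediator of momentum $p$, define
\begin{equation}
x=\frac{m_\rho}{T},\qquad q=\frac pT,\qquad \epsilon=\sqrt{q^2+x^2},\qquad\gamma=\frac{\epsilon}{x}.
\end{equation}
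Let $H_m=1.66\sqrt{g_*}\,m_\rho^2/M_{pl}$, so that $dt=x\,dx/H_m$. We set
\begin{equation}
\kappa_s=\frac{\Gamma_s}{H_m},\qquad\kappa_\chi=\frac{\Gamma_\chi}{H_m},\qquad
\kappa=\kappa_s+\kappa_\chi,\qquad B=\frac{\kappa_s}{\kappa}.
\end{equation}
The mediator distribution $f(q,x)\geq0$ vanishes at $x=0$ and obeys
\begin{equation}
\partial_xf=P-\kappa\frac{x}{\gamma}f+C,\qquad P=\kappa_s\frac{x}{\gamma}e^{-\epsilon}.
\label{BE}
\end{equation}
The term $C$ contains all self-interactions. We assume only that
\begin{equation}
\int dq\,q^2\gamma\,C=0,\qquad\int dq\,q^2\,C\ln f\leq0 ,
\label{adm}
\end{equation}
and that the number, energy and entropy densities are finite and obey their balance equations.

Every reversible reaction $n\leftrightarrow n'$ satisfies Eq.~(\ref{adm}). Its contribution to the second integral is a positively weighted integral of $-(F-F')\ln(F/F')$, where $F$ and $F'$ are the products of $f$ over the two sides of the reaction. We allow arbitrary time dependence of the rates, including instantaneous rearrangements that conserve energy and do not lower entropy.

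Creations and decays are counted by the measures
\begin{equation}
d\nu=P\,q^2dq\,dx,\qquad d\omega=\kappa\frac{x}{\gamma}f\,q^2dq\,dx .
\end{equation}
We write $N_0=\int d\nu$, $D=\int d\omega$ and $R=D/N_0$. For inverse decays, $N_0=3\pi\kappa_s/2$. A fraction $\kappa_\chi/\kappa$ of the decays gives a pair $\chi\bar\chi$. Multiplying by $T^3/2\pi^2$ and dividing by the entropy density $2\pi^2g_*T^3/45$, we obtain the final yield
\begin{equation}
Y_\chi=R\;\frac{135}{4\pi^3g_*}\,\frac{\kappa_s\kappa_\chi}{\kappa_s+\kappa_\chi}.
\label{Y}
\end{equation}
If $C$ conserves particle number, then $R=1$, which is the known result \cite{BR}.

Our main result is that, for all $\kappa_s,\kappa_\chi>0$ and every $C$ obeying Eq.~(\ref{adm}),
\begin{equation}
\boxed{\;\frac25<R\leq\frac{16}{3\pi}\simeq1.70\;}
\label{main}
\end{equation}
and that neither constant can be improved under these assumptions.

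\subsection{Production of the pseudo-scalar at arbitrary coupling}

We first keep the source $P\geq0$ general. Introduce
\begin{equation}
U=\int dq\,q^2\gamma f,\quad N=\int dq\,q^2f,\quad M=\int dq\,q^2\frac f\gamma,\quad j=\int dq\,q^2\gamma P .
\end{equation}
Then $M\leq N\leq U$ and $D=\kappa\int xM\,dx$. Let $A_n=\int x^nj\,dx$, and let $\langle\cdot\rangle$ denote the average with weight $d\nu/N_0$. For inverse decays the Appendix gives
\begin{gather}
(A_{-1},A_0,A_1,A_2)=\kappa_s\Big(\frac{3\pi}2,\;8,\;\frac{15\pi}2,\;96\Big),\nonumber\\
\langle x\rangle=\frac{32}{3\pi},\qquad\langle\epsilon\rangle=5,\qquad\langle\ln\gamma^2\rangle=2\ln2-\frac12 .
\label{mom}
\end{gather}

\paragraph{Energy balance.}
At fixed $q$ we have $\partial_x\gamma=-(\gamma-1/\gamma)/x$. Hence Eqs.~(\ref{BE}) and (\ref{adm}) give
\begin{equation}
U'=j-\kappa xN-\frac{U-M}{x}.
\label{E}
\end{equation}
Both subtracted terms are non-negative, so
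\begin{equation}
U(x)\leq\int_0^xj(y)\,dy\leq A_0,\qquad D\leq\kappa\int xN\,dx\leq A_0 .
\label{up}
\end{equation}
Since $A_0/N_0=16/(3\pi)$, this proves the upper bound in Eq.~(\ref{main}).

For the lower bound we need to control $W=\int\epsilon\,d\omega=\kappa\int x^2N\,dx$. Equation~(\ref{E}) is equivalent to $(xU)'=xj-\kappa x^2N+M$, and therefore
\begin{equation}
W\leq A_1+\int M\,dx .
\label{W1}
\end{equation}
For any $X>0$, write $1=x/X+(1-x/X)$. Using $M\leq U$ and Eq.~(\ref{up}),
\begin{align}
\int M\,dx&\leq\frac{D}{\kappa X}+\int_0^Xdx\Big(1-\frac xX\Big)\int_0^xj(y)\,dy\nonumber\\
&=\frac{D}{\kappa X}+\int_0^X j(y)\frac{(X-y)^2}{2X}\,dy
\leq\frac{D}{\kappa X}+\frac{A_0X}{2}-A_1+\frac{A_2}{2X}.
\end{align}
Inserting this in Eq.~(\ref{W1}) and minimizing over $X$ yields
\begin{equation}
W^2\leq A_0\Big(A_2+\frac{2D}{\kappa}\Big).
\label{W}
\end{equation}

\paragraph{Entropy balance.}
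Let $\Sigma=\int dq\,q^2f(1-\ln f)$. The second condition in Eq.~(\ref{adm}) implies
\begin{equation}
\Sigma(X)\geq-\int_{x<X}\ln f\,d\nu+\int_{x<X}\ln f\,d\omega .
\end{equation}
No entropy can remain in the mediator at late times. To see this, apply $f(1-\ln f)\leq fy+e^{-y}$ with $y=7\ln x+\epsilon/x^2$, which gives $\Sigma\leq7N\ln x+(A_0+2)/x$. Because $\int xN\,dx$ is finite, this bound tends to zero along a sequence $x\to\infty$. Thus
\begin{equation}
-\int\ln f\,d\nu\;\leq\;-\int\ln f\,d\omega .
\label{second}
\end{equation}
The decays must remove all the entropy that production supplies. We now show that too few decays cannot do so.

To bound the left side, let $b>0$ and $w=\epsilon e^{-bx}/P$. Then
\begin{equation}
\langle wf\rangle\leq\frac1{N_0}\int xe^{-bx}U\,dx\leq\frac{A_0}{N_0b^2}.
\end{equation}
Jensen's inequality, $\langle\ln(wf)\rangle\leq\ln\langle wf\rangle$, with $b=2/\langle x\rangle$ gives
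\begin{equation}
-\langle\ln f\rangle\geq s_0\equiv\Big\langle\ln\frac\epsilon P\Big\rangle-2-\ln\frac{A_0\langle x\rangle^2}{4N_0}.
\label{in}
\end{equation}

To bound the right side, note that $\int(x/\gamma)e^{-b\epsilon}q^2dq\,dx=3\pi/(2b^5)$. Jensen's inequality for $\ln(e^{-b\epsilon}/f)$, with weight $d\omega/D$, then gives
\begin{equation}
-\int\ln f\,d\omega\leq bW+D\ln\frac{3\pi\kappa}{2Db^5}.
\end{equation}
We choose $b=5D/W$ and use Eqs.~(\ref{W}), (\ref{second}) and (\ref{in}). For any source with finite $A_0$, $A_2$ and $s_0$, the result is
\begin{equation}
s_0\leq-\langle\ln f\rangle\leq R\left[5+\ln\frac{3\pi\kappa}{2D}+\frac52\ln\frac{A_0(A_2+2D/\kappa)}{25D^2}\right].
\label{gen}
\end{equation}

\paragraph{The constant $2/5$.}
For inverse decays $\epsilon/P=\gamma^2e^\epsilon/\kappa_s$, so Eq.~(\ref{mom}) gives
\begin{equation}
s_0=\ln\frac1{\kappa_s}+\frac52+2\ln2-3\ln\frac{16}{3\pi}>\ln\frac1{\kappa_s}+2.29 .
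\end{equation}
We also have $\langle e^\epsilon f\rangle=BR$, so Jensen's inequality provides a second estimate, $-\langle\ln f\rangle\geq5-\ln(BR)$. Substituting both into Eq.~(\ref{gen}), with $D=3\pi\kappa_sR/2$, we find
\begin{equation}
(1-R)\ln\frac1B+\max\Big\{\ln\frac1\kappa+2.29,\;5-\ln R\Big\}\leq G(R),
\label{low}
\end{equation}
where
\begin{equation}
G(R)=R\left\{5-6\ln R+\frac52\ln\left[\frac{1024}{75\pi^2}\Big(1+\frac{\pi R}{32\kappa}\Big)\right]\right\}.
\end{equation}

Suppose that $R\leq2/5$. The first term in Eq.~(\ref{low}) is then non-negative. The function $G$ is increasing on this interval, because $R(5-6\ln R)$ is increasing and the last logarithm is positive and increasing. Therefore
\begin{equation}
G(R)\leq G(2/5)<4.2+\ln\Big(1.39+\frac{0.055}{\kappa}\Big).
\end{equation}
If $\kappa\leq0.04$, the right side is less than $\ln(1/\kappa)+2.01$, which contradicts the first entry of the maximum. If $\kappa\geq0.04$, it is less than $5.22$, while the second entry exceeds $5.91$. Hence $R>2/5$, and Eq.~(\ref{main}) is proved.

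\subsection{Non-thermal production of the pseudo-scalar}

Both ends of Eq.~(\ref{main}) are approached when the mediator is far from equilibrium with the plasma. Let $\kappa_s\to0$ with $\ln\kappa/\ln\kappa_s\to\delta>0$. Since $\kappa\geq\kappa_s$, we have $\delta\leq1$. Keeping the leading logarithms in Eq.~(\ref{low}) gives
\begin{equation}
\frac{1}{1+3\delta/2}-o(1)\leq R\leq\frac{16}{3\pi}.
\label{range}
\end{equation}
The Appendix shows that both limits are reached for every $\delta$. The upper one arises when self-interactions convert the injected kinetic energy into particles and then stop. The lower one arises when they start after this energy has redshifted away, and then sustain a cannibal phase until the mediator decays. Taking $\delta=1$ gives $2/5$. If instead the mediator stays in chemical equilibrium with itself throughout, the two effects multiply:
\begin{equation}
R\longrightarrow\frac{16}{3\pi}\,\frac1{1+3\delta/2}.
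\label{strong}
\end{equation}

In the non-thermal regime, Eqs.~(\ref{up}) and (\ref{gen}) also apply to other production channels, with $Y_\chi=45\kappa_\chi D/(2\pi^4g_*\kappa)$. For a source of fixed shape and small normalization, $s_0=\ln(1/N_0)+O(1)$. If $N_0\leq\kappa\leq1$, Eq.~(\ref{gen}) then gives $R\geq2/5-O(1/|\ln N_0|)$. The lower constant is thus asymptotically independent of the channel.

The upper constant $A_0/N_0$ is the mean Lorentz factor at production. For a light mediator created in $h\to\rho\rho$, two particles share the energy of each Higgs boson, and
\begin{equation}
R\leq\frac{8m_h}{3\pi m_\rho}.
\end{equation}
This leaves room for the large enhancements found for light mediators \cite{therm,CHL}.

\subsection{Thermal production of the pseudo-scalar}

The allowed interval narrows when the mediator is short-lived. From Eq.~(\ref{E}), $(U/x)'\leq j/x-\kappa N$, and $U/x\to0$ as $x\to0$ by Eq.~(\ref{up}). Consequently
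\begin{equation}
\int M\,dx\leq\int N\,dx\leq\frac{A_{-1}}{\kappa}=\frac{N_0}{\kappa}.
\end{equation}
Equation~(\ref{W1}) now reads $\int\epsilon\,(d\omega-d\nu)\leq N_0/\kappa$. We add Eq.~(\ref{second}) and set $r=d\omega/d\nu=fe^\epsilon/B$, obtaining $\langle(r-1)\ln(Br)\rangle\leq1/\kappa$. The function being averaged is convex in $r$, and $\langle r\rangle=R$. Hence, for all couplings,
\begin{equation}
(R-1)\ln(BR)\leq\frac1\kappa .
\label{th}
\end{equation}
The left side is at least $(1-R)^2$ when $R<1$, and at least $\ln^2(BR)$ when $BR>1$. It follows that
\begin{equation}
1-\frac1{\sqrt\kappa}\leq R\leq\Big(1+\frac{\Gamma_\chi}{\Gamma_s}\Big)e^{1/\sqrt\kappa}.
\end{equation}
For $\Gamma_s\gg H_m,\Gamma_\chi$, this recovers the yield from decays of a thermal mediator \cite{FI,AFZ}, now with an explicit error bound and without assuming equilibrium.

\section{Phenomenological aspects}

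\subsection{Relic density}

With the widths in Eq.~(\ref{widths}), the closed-form factor in Eq.~(\ref{Y}) depends on the couplings only through
\begin{equation}
\frac1{g_{\rm eff}^2}=\frac1{g_p^2\beta}+\frac{\lambda}{12\lambda_1^2}.
\end{equation}
Using $\Omega h^2=2.74\times10^8(m_\chi/{\rm GeV})Y_\chi$, $g_*=106.75$ and $M_{pl}=1.22\times10^{19}$~GeV, we find
\begin{equation}
\Omega h^2=7.9\times10^{22}\,R\,g_{\rm eff}^2\,\frac{m_\chi}{m_\rho}.
\end{equation}
The observed value $\Omega h^2=0.12$ \cite{Planck} therefore requires
\begin{equation}
0.94\times10^{-12}\leq g_{\rm eff}\sqrt{\frac{m_\chi}{m_\rho}}\leq1.95\times10^{-12}.
\end{equation}
Points above this band overproduce DM and points below it underproduce it. No $2\leftrightarrow3$ collision integral is needed to exclude them.

\subsection{Small-scale structure}

Let $\sigma_q^2$ be the mean of $(p_\chi/T)^2$ over the DM particles. This ratio is conserved after production as long as $g_*$ is constant. An isotropic decay of a mediator with Lorentz factor $\gamma$ gives
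\begin{equation}
\overline{p_\chi^2}=\frac{m_\rho^2}{4}\Big[\gamma^2-1+\frac{\beta^2}{3}(\gamma^2+2)\Big]
\geq\frac{\beta^2m_\rho^2}{4}\gamma^2 .
\end{equation}
Hence
\begin{equation}
\sigma_q^2\geq\frac{\beta^2\kappa}{4D}\int x^3U\,dx\geq\frac{\beta^2\kappa}{4D}\int x^3N\,dx .
\end{equation}
We may assume that $\sigma_q$ is finite, in which case $x^2U\to0$ along a sequence $x\to\infty$. Integrating $(x^2U)'=x^2j-\kappa x^3N+x(U+M)$ then gives
\begin{equation}
\kappa\int x^3N\,dx=A_2+\int x(U+M)\,dx\geq A_2+\frac{2D}{\kappa}.
\end{equation}
Thus $\sigma_q^2\geq\beta^2[A_2/(4D)+1/(2\kappa)]$ for any source. For inverse decays this becomes
\begin{equation}
\boxed{\;\sigma_q^2\geq\beta^2\Big(\frac{16}{\pi R}+\frac1{2\kappa}\Big)\geq\beta^2\Big(3+\frac1{2\kappa}\Big).\;}
\label{warm}
\end{equation}
The last expression is optimal for each $\kappa$, as shown in the Appendix. For comparison, a thermal mediator gives $\sigma_q^2=35/4$ at $\beta=1$.

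Ref.~\cite{DLD} converts a limit $m_{\rm WDM}$ on thermal warm DM into the minimum mass
\begin{equation}
m_\chi^{\rm min}=22.4~{\rm keV}\Big(\frac{m_{\rm WDM}}{6~{\rm keV}}\Big)^{4/3}\frac{\sigma_q}{3.6}\Big(\frac{106.75}{g_*}\Big)^{1/3}.
\end{equation}
This matching of velocity dispersions is approximate and is intended for quasi-thermal spectra. With the Lyman-$\alpha$ limit $m_{\rm WDM}=5.7$~keV \cite{Irsic}, $g_*=106.75$ and $\beta\simeq1$, it turns Eq.~(\ref{warm}) into
\begin{equation}
m_\chi\gtrsim10~{\rm keV}\,\sqrt{1+\frac1{6\kappa}} .
\end{equation}
The thermal value is $17$~keV, so self-cooling of a heavy mediator can weaken the limit by a factor of at most $\sqrt{35/12}\simeq1.7$.

This does not conflict with the masses near $2$~keV found in \cite{CHL}, where a light mediator is produced in $h\to\rho\rho$. For that source $A_2/A_0=12m_\rho^2/m_h^2$, and the constant $3$ in Eq.~(\ref{warm}) is replaced by $3m_\rho^2/m_h^2$.

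\section{Concluding Remarks}

We have treated the thermal and non-thermal pseudo-scalar together, with arbitrary self-interactions. When the mediator is created by inverse decays and can decay to DM, the yield is given by Eq.~(\ref{Y}) with $2/5<R\leq16/(3\pi)$. Energy conservation sets the upper limit and the second law sets the lower one. The energy balance also limits how cold the DM can be.

The constants are optimal among all self-interactions obeying Eq.~(\ref{adm}). We do not claim that a perturbative quartic coupling reaches them, and the actual collision term is still needed to locate $R$ within the interval. We have not treated the closed channel $m_\rho<2m_\chi$. Quantum statistics and thermal corrections to the rates lie outside Eq.~(\ref{BE}) and would shift the numerical constants.

\section{Appendix}

\paragraph{Rates.}
For $m_\rho\gg m_h$, the Higgs doublet can be treated as four massless real fields $h_i$. The amplitude for $\rho\to h_ih_i$ is $2\lambda_1v_\varphi$, so $\Gamma_s=\lambda_1^2v_\varphi^2/(2\pi m_\rho)$, as in Eq.~(\ref{widths}). The expression for $\Gamma_\chi$ applies when $g_pv_\varphi\ll m_\chi$ or $m_\chi\ll m_\rho$.

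To first order in $\lambda_1$, the contact and $\rho$-exchange graphs for $\rho\rho\to h_ih_i$ add to $2\lambda_1(s+2m_\rho^2)/(s-m_\rho^2)$, whose modulus is at most $4|\lambda_1|$. Let $I=m_\rho TK_1(x)/(2\pi^2)$, where $K_n$ is the modified Bessel function. Pair production then creates at most $\lambda_1^2I^2/\pi$ mediators per unit volume and time, while inverse decays create $m_\rho\Gamma_sI$. The ratio is at most $\lambda K_1(x)/(3\pi^2x)$. Its average over $d\nu$ is $\lambda/(48\pi)$, since $\int x^2K_1^2\,dx=3\pi^2/32$.

\paragraph{Integrals.}
For the source in Eq.~(\ref{BE}), $\int dq\,q^2P=\kappa_sx^3K_1(x)$ and $j=\kappa_sx^3K_2(x)$. The values of $N_0$, $A_n$, $\langle x\rangle$ and $\langle\epsilon\rangle=A_1/N_0$ follow from
\begin{equation}
\int_0^\infty x^{a-1}K_n(x)\,dx=2^{a-2}\,\Gamma\Big(\frac{a-n}2\Big)\Gamma\Big(\frac{a+n}2\Big).
\end{equation}
We can also write $d\nu=\kappa_sx^4\sqrt{\gamma^2-1}\,e^{-x\gamma}d\gamma\,dx$. After integration over $x$, the variable $u=\gamma^{-2}$ has a density proportional to $\sqrt{u(1-u)}$. Therefore $\langle\ln\gamma^2\rangle=\psi(3)-\psi(3/2)=2\ln2-1/2$, where $\psi$ is the digamma function.

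\paragraph{Optimality.}
Suppose that the self-interactions, while active, hold the mediator at $f=e^{-z\gamma}$, with $z(x)$ fixed by Eq.~(\ref{E}). This is admissible. Switching to this distribution maximizes $\Sigma$ at fixed energy, and afterwards $\int dq\,q^2C\ln f=-z\int dq\,q^2\gamma C=0$.

For this distribution $N=x^3K_2(z)/z$ and $U-M=3N/z$, so
\begin{equation}
U'=j-\Big(\kappa x+\frac{3}{zx}\Big)N .
\label{LE}
\end{equation}
At large $z$, the functions $U$, $N$ and $M$ agree up to relative corrections $O(1/z)$, and $z=\ln(x^3/U)+O(\ln z)$.

Let $\ell=\ln(1/\kappa_s)\to\infty$. Since $x^2K_2(x)\leq2$, Eq.~(\ref{up}) gives $U\leq\kappa_s\min(x^2,8)$. The interval $x<\sqrt{\kappa_s}$ receives an energy of at most $\kappa_s^2$ and is negligible. At all later times $z\geq\ell/3$, once $\ell$ is large enough.

First hold $\kappa$ fixed and keep the self-interactions active throughout. By Eq.~(\ref{LE}), $U/\kappa_s$ converges to the solution of $u'=x^3K_2-\kappa xu$ with $u(0)=0$. All its moments converge too, because $N\geq U/2$ provides a uniform, exponentially decaying bound. In the limit $U=N=M$, and the inequalities leading to $D\leq A_0$ and to Eq.~(\ref{warm}) become equalities. Thus
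\begin{equation}
R\to\frac{16}{3\pi},\qquad\sigma_q^2\to\beta^2\Big(3+\frac1{2\kappa}\Big).
\end{equation}

Next let $\ln\kappa/\ln\kappa_s\to\delta\in(0,1]$, and put $x_1=\ell$ and $x_2=\kappa^{-1/2}/\ell$. The energy injected after $x_1$ is $o(\kappa_s)$, and decays before $x_2$ remove at most $4\kappa_s/\ell^2$. The evolution has three stages.

\emph{(i) $x<x_1$.} If the self-interactions are active, the last term of Eq.~(\ref{LE}) removes an energy $O(\kappa_s\ln\ell/\ell)$. Then $U(x_1)/N_0\to\Lambda$ with $\Lambda=16/(3\pi)$. If they are switched on only at $x_1$, each particle keeps its value of $q$ until then, and its Lorentz factor tends to one. The same limit then holds with $\Lambda=1$.

\emph{(ii) $x_1<x<x_2$.} The integral $\int3\,dx/(zx)$ is bounded, so $U/\kappa_s$ stays between two positive constants. Hence $z=\ell+3\ln x+O(\ln\ell)$, and integration of Eq.~(\ref{LE}) gives
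\begin{equation}
\frac{U(x_2)}{U(x_1)}=\frac{\ell+3\ln x_1}{\ell+3\ln x_2}\,[1+o(1)]\longrightarrow\frac1{1+3\delta/2}.
\end{equation}
This is the logarithmic depletion found in \cite{CMH}.

\emph{(iii) $x>x_2$.} Splitting the integral at $x=\kappa^{-1/2}$ and using Eq.~(\ref{up}), we have $\int_{x_2}^\infty N\,dx/x\leq8\kappa_s(1+\ln\ell)$. The last term of Eq.~(\ref{LE}) therefore removes only $o(\kappa_s)$. The remaining energy leaves through non-relativistic decays, so $D=U(x_2)[1+o(1)]$.

Altogether $R\to\Lambda/(1+3\delta/2)$. The two values of $\Lambda$ give Eq.~(\ref{strong}) and the lower end of Eq.~(\ref{range}). Finally, if the self-interactions are active only before $x_1$, particle number is conserved by $C$ afterwards. Then $D=N(x_1)[1+o(1)]$ and $R\to16/(3\pi)$, which is the upper end.

\begin{thebibliography}{99}
\bibitem{FI} J. McDonald, arXiv:hep-ph/0106249; L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, arXiv:0911.1120.
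\bibitem{KY} M. Klasen and C. E. Yaguna, arXiv:1309.2777.
\bibitem{AFZ} S. Y. Ayazi, S. M. Firouzabadi and S. P. Zakeri, arXiv:1511.07736.
\bibitem{BR} M. Blennow, E. Fern\'andez-Mart\'inez and B. Zald\'ivar, arXiv:1309.7348; G. B\'elanger, F. Boudjema, A. Goudelis, A. Pukhov and B. Zald\'ivar, arXiv:1801.03509.
\bibitem{MT} A. Merle and M. Totzauer, arXiv:1502.01011; J. K\"onig, A. Merle and M. Totzauer, arXiv:1609.01289.
\bibitem{therm} N. Bernal and X. Chu, arXiv:1510.08527; M. Heikinheimo, T. Tenkanen, K. Tuominen and V. Vaskonen, arXiv:1604.02401.
\bibitem{CMH} E. D. Carlson, M. E. Machacek and L. J. Hall, Astrophys. J. 398 (1992) 43.
\bibitem{Bernal} N. Bernal, arXiv:2005.08988.
\bibitem{amnesia} J. Berger et al., arXiv:1812.08795.
\bibitem{CHL} E. Cervantes, A. Hryczuk and S. Lederer, arXiv:2608.22307.
\bibitem{CH} E. Cervantes and A. Hryczuk, arXiv:2407.12104; E. Cervantes, arXiv:2607.01920.
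\bibitem{KW} F. Kahlhoefer and A. C. Wesener, arXiv:2611.25812.
\bibitem{Ghorbani} K. Ghorbani, arXiv:1408.4929.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{DLD} F. D'Eramo, A. Lenoci and A. Dekker, arXiv:2506.13864, Eq.~(7).
\bibitem{Irsic} V. Ir\v{s}i\v{c} et al., arXiv:2309.04533.
\end{thebibliography}

\end{document}
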